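# A two-particle proof of the stochastic heat equation limit for random walks in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parekh proved that the tilted quenched density of a general one-dimensional random walk in a space-time random environment converges to the multiplicative stochastic heat equation at the scale $N^{1-1/(4p)}$. We give a short proof that never involves more than two walkers. We stop the total mass, which is a martingale, and identify the quadratic variation by applying Dynkin's formula to two test functions. The proof needs only integrable decay of two-point correlations.

## 1. The theorem

Let $I=\mathbb R$ or $I=c\mathbb Z$. Let $K_1,K_2,\dots$ be i.i.d. random Markov kernels on $I$, weakly continuous in the starting point, whose law is invariant under translations of $I$. For $z\in I$, define the annealed steps $(\xi_1,\xi_2)$ of two walkers with gap $z$ by
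$$\mathbf E_z f(\xi_1,\xi_2)=\mathbb E\iint f(y_1-z,y_2)\,K_1(z,dy_1)K_1(0,dy_2).$$
Both steps have law $\mu=\mathbb EK_1(0,\cdot)$. Put
$$D=\xi_1-\xi_2,\qquad Pg(z)=\mathbf E_z\,g(z+D),\qquad c_{jk}(z)=\mathbf{Cov}_z(\xi_1^j,\xi_2^k).$$
Fix an integer $p\ge1$ and assume the following.

- **(H1)** $\mu$ has variance $1$, and $\int e^{\eta|x|}\mu(dx)<\infty$ for some $\eta>0$.
- **(H2)** $c_{jk}\equiv0$ if $\min(j,k)<p$.
- **(H3)** $|c_{jk}(z)|\le F(|z|)$ for $j+k\le4p$, where $F:[0,\infty)\to[0,\infty)$ is decreasing and integrable.
- **(H4)** $z\mapsto P(z,\cdot)$ is continuous in total variation. From every point, the chain $P$ reaches every nonempty open subset of $I$ with positive probability.

Set $\beta=N^{-1/(4p)}$, $\varepsilon=N^{-1/2}=\beta^{2p}$ and $\Lambda(\beta)=\log\int e^{\beta x}\mu(dx)$. Throughout, $N$ is large. Define random measures on $\mathbb R$ by
$$Z_n(\phi)=\int e^{\beta x-n\Lambda(\beta)}\,\phi\big(\varepsilon(x-n\Lambda'(\beta))\big)\,K_1\cdots K_n(0,dx).$$
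Let $\mathfrak H^N(n/N)=Z_n$, interpolated linearly in time. This is the field studied in [P]. It takes values in the space $\mathcal M_+$ of finite positive measures on $\mathbb R$, with the weak topology. Finally, put
$$\zeta=\frac{c_{pp}}{(p!)^2},\qquad v_a(z)=\mathbf E_z|z+D-a|-|z-a|\quad(a\in\mathbb R).$$

**Theorem.** *Assume (H1)–(H4). Then $P$ has a nonzero $\sigma$-finite invariant measure $\Pi$, unique up to a scalar, and*
$$\gamma^2:=\frac{2\,\Pi(\zeta)}{\Pi(v_0)}\tag{1}$$
*is finite and nonnegative. For every $T>0$, $\mathfrak H^N$ converges in law in $C([0,T],\mathcal M_+)$ to the Itô solution of*
$$\partial_t\mathcal U=\tfrac12\partial_x^2\mathcal U+\gamma\,\mathcal U\,\dot W,\qquad\mathcal U(0)=\delta_0,\tag{2}$$
*where $\dot W$ is space-time white noise. In particular, the limit lies in $C((0,T],C(\mathbb R))$.*

### Relation to Theorem 1.5 of [P]

*Hypotheses.* Assumption 1.2 of [P] implies (H1)–(H4). To get (H3) from its item (5), set all exponents but two equal to zero and move the unused walkers far away.

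*Topology.* The Banach space in [P] is the weighted Hölder space $C^{\alpha,\vartheta}$, with $\alpha<-5$ and $\vartheta>1$. It is the completion of $C_c^\infty$ in the norm given by the supremum of the pairings with
$$(1+x^2)^{-\vartheta}\,\ell^{-\alpha-1}\,\psi\big((x-\cdot)/\ell\big).$$
Here $x\in\mathbb R$, $0<\ell\le1$, and $\psi$ is supported in $[-1,1]$ with $C^{-\lfloor\alpha\rfloor}$ norm at most $1$. For $\alpha\le-2$ these functions are bounded by $1$ and $1$-Lipschitz. The bounded-Lipschitz norm metrizes $\mathcal M_+$, and measures with $C_c^\infty$ densities are dense in $\mathcal M_+$. So $\mathcal M_+$ embeds continuously in $C^{\alpha,\vartheta}$. The theorem therefore gives tightness and convergence in $C([0,T],C^{\alpha,\vartheta})$ for every $\alpha\le-2$.

*The constant.* By (H2) and the binomial formula,
$$\zeta(z)=\frac{(-1)^{p+1}}{(2p)!}\Big[\iint(x-y)^{2p}\mu(dx)\mu(dy)-\mathbf E_zD^{2p}\Big].\tag{3}$$
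So the formula printed in [P, Theorem 1.5] is $\Pi(\zeta)/\Pi(v_0)$, **without the factor 2 in (1)**. This is a normalization slip: the Tanaka local time of a difference $B^1-B^2$ of independent standard Brownian motions is $2\int\delta_0(B^1_s-B^2_s)\,ds$.

As a check, take the nearest-neighbour model, written on $I=2\mathbb Z$ with steps $0$ and $2$. Let the jump probabilities be i.i.d. with mean $\frac12$ and variance $\sigma^2\in(0,\frac14)$. Then $\zeta=4\sigma^2\mathbf 1_{\{0\}}$ and $v_0=(1-4\sigma^2)\mathbf 1_{\{0\}}$. Formula (1) gives $8\sigma^2/(1-4\sigma^2)$, which is the value proved in [DDP2] and quoted in the introduction of [P].

### Previous work

The limit was predicted for $p=1$ in [LT, BL] (see also [BW]), and for general $p$ by Hass [H]. Das, Drillick and Parekh proved it for sticky Brownian motion [DDP1] and for nearest-neighbour walks [DDP2].

The general theorem is due to Parekh [P]. His proof uses tilted $k$-point motions for all $k$, their invariance principle jointly with local times, Harris recurrence theory, a fourth-moment computation of the quadratic variation, and Schauder estimates.

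Parekh [P2] later gave a short proof for one Gaussian model with $p=1$, in the sense of finite-dimensional distributions. It rests on a version of Tsai's characterization by moments [T], which uses at least four moments. That route is also taken in [DPS], for the averaging process at a different scale. I know of no other proof of the general theorem.

### What is new

The proof below uses none of that machinery and no result from those papers. It also weakens the hypotheses. In [P], correlations of up to $4p$ walkers must decay, with $\int_0^\infty xF(x)\,dx<\infty$. Here two walkers and $\int_0^\infty F<\infty$ suffice. Whether integrability suffices was asked in [P, Remark 1.7].

The idea is as follows. The quadratic variation of $Z_n(\phi)$ is a sum over time of integrals against $Z_n\otimes Z_n$, with kernel close to $\varepsilon\zeta((x-y)/\varepsilon)\phi(x)\phi(y)$. Dynkin's formula allows two replacements:
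$$\varepsilon\zeta\ \longrightarrow\ \tfrac12\gamma^2\varepsilon v_0\ \longrightarrow\ \gamma^2\varepsilon^2J_\lambda(x-y),\qquad J_\lambda(x)=\tfrac\lambda2e^{-\lambda|x|}.$$
They hold in expectation at stopping times, which is enough to identify a quadratic variation. Letting $\lambda\to\infty$ gives the martingale problem for (2).

Several ingredients have precedents. The martingale problem goes back to [KS, BG]. The exponential tilt, the functions $v_a$ and the domination (6) appear in [P]. Applying a Tanaka formula with a resolvent kernel to a product of measure-valued processes is an idea from collision local times [BEP]. The first replacement is a perturbed test function argument in the style of [PSV].

### Standard results used

Besides textbook analysis, martingale theory and Walsh's stochastic integral [W], we use two facts.

1. *Aldous's criterion* [A]. Let $Y^N$ be real càdlàg processes with $\sup_t|Y^N_t|$ tight. Suppose $Y^N_{\rho_N+h_N}-Y^N_{\rho_N}\to0$ in probability for all uniformly bounded stopping times $\rho_N$ and constants $h_N\downarrow0$. Then $Y^N$ is tight in Skorokhod space.

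2. *The Itô solution* [BC, Q]. Let $\mathsf g_t$ be the heat kernel. The Itô solution of (2) is an adapted functional of $W$, continuous on $(0,T]\times\mathbb R$. It satisfies $\mathbb E\,\mathcal U(t,x)^2\le C\mathsf g_t(x)^2$ and
$$\mathcal U(t,x)=\mathsf g_t(x)+\gamma\int_0^t\!\!\int\mathsf g_{t-s}(x-y)\,\mathcal U(s,y)\,W(ds\,dy).$$

Constants $C$ and $O(\cdot)$ may depend on the model, on $T$, and on the test function $\phi$ and cutoff $R$ introduced below. They depend on nothing else.

## 2. The gap chain

Write $L=P-1$, $S=1+|\xi_1|+|\xi_2|$ and $\kappa=\eta/8$. By Cauchy–Schwarz, $\sup_z\mathbf E_ze^{4\kappa S}<\infty$. Together with (H4), this shows that $v_a$ and the moments of $D$ are continuous in $z$. By (3), so is $\zeta$. Also
$$\mathbf E_zD=0,\qquad\mathbf E_zD^2=2-2c_{11}(z).\tag{4}$$

The second moment in (4) tends to $2$ at infinity. It never vanishes, because no state is absorbing. So it is bounded below. Since $\mathbf E_zD^2\le(\mathbf E_z|D|)^{2/3}(\mathbf E_zD^4)^{1/3}$, the number $\delta=\frac13\inf_z\mathbf E_z|D|$ is positive. Jensen's inequality gives $v_a\ge0$, and the triangle inequality gives
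$$v_a(z)\ge\mathbf E_z|D|-2|z-a|\ge\delta\qquad\text{if }|z-a|\le\delta.\tag{5}$$

For a function $f$ on $I$, let $f_j$ be the supremum of $|f|$ over $I\cap[j\delta,(j+1)\delta]$, or $0$ if this set is empty. Put $\|f\|=\sum_{j\in\mathbb Z}f_j$. By (5),
$$|f|\le\delta^{-1}\sum_jf_j\,v_{j\delta}.\tag{6}$$
Note that $\|F(|\cdot|)\|<\infty$, and that $\|e^{-b|\cdot-a|}\|\le C(1+1/b)$ for $b>0$.

Let $g:\mathbb R\to\mathbb R$ be Lipschitz, with $g''$ a finite signed measure. Write $g'$ for its right derivative, and set $\operatorname{sgn}0=1$. Taylor's formula reads
$$\Delta_g:=g(z+D)-g(z)-g'(z)D=\tfrac12\int r_a\,g''(da),$$
where $r_a=|z+D-a|-|z-a|-\operatorname{sgn}(z-a)D$. We have $0\le r_a\le2|D|\mathbf 1_{\{|D|\ge|z-a|\}}$, so $\mathbf E_z[e^{\kappa S}r_a]\le Ce^{-\kappa|z-a|}$. Since $Lg(z)=\mathbf E_z\Delta_g$, it follows that
$$\|Lg\|\le\big\|\,z\mapsto\mathbf E_z[e^{\kappa S}|\Delta_g|]\,\big\|\le C\|g''\|_{\rm TV}.\tag{7}$$

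Let $\mathcal W$ be the normed space of continuous functions $f$ on $I$ with $\|f\|<\infty$. It contains $\zeta$ and $v_0$. Let $\mathcal C$ be the closure in $\mathcal W$ of $\{Lg:g\in C_c^\infty(\mathbb R)\}$.

**Lemma 1.** *$P$ has a nonzero $\sigma$-finite invariant measure $\Pi$, unique up to a scalar. It integrates every $f\in\mathcal W$, it satisfies $\Pi(v_0)>0$, and $\mathcal C=\{f\in\mathcal W:\Pi(f)=0\}$.*

*Proof.* Call a positive measure $\nu$ *translation bounded* if $\sup_a\nu([a,a+1])<\infty$. The space $C_c(I)$ is dense in $\mathcal W$. By the Riesz theorem, the continuous functionals on $\mathcal W$ are therefore the differences $\nu^+-\nu^-$ of mutually singular translation bounded measures. We make three observations.

(a) *If $\nu$ is translation bounded and $\nu P\ge\nu$ or $\nu P\le\nu$, then $\nu P=\nu$.* Take a nonnegative $\chi\in C_c^\infty$ equal to $1$ near $0$, and put $\chi_n=\chi(\cdot/n)$. By (7), $(\nu P-\nu)(\chi_n)=\nu(L\chi_n)=O(1/n)$. Now apply Fatou's lemma.

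(b) *All nonzero positive invariant measures have full support and the same null sets.* Irreducibility gives full support. Since $P(\cdot,A)$ is continuous, $\nu(A)=\int P(z,A)\,\nu(dz)$ vanishes exactly when $P(\cdot,A)\equiv0$.

(c) *$v_0\notin\mathcal C$.* Otherwise (6) gives $g\in C_c^\infty$ and $b_j\ge0$ with $\sum b_j\le\frac12$ and $v_0-Lg\le\sum b_jv_{j\delta}$. The Lipschitz function
$$\psi(z)=|z|-g(z)-\sum_jb_j\big(|z-j\delta|-|j\delta|\big)$$
then tends to $+\infty$ as $|z|\to\infty$ and satisfies $P\psi\le\psi$. Its minimizers on $I$ form a nonempty compact set that the chain cannot leave. This contradicts (H4).

Now let $\nu=\nu^+-\nu^-$ annihilate $\mathcal C$. Then $\nu^+P+\nu^-=\nu^-P+\nu^+$, and mutual singularity gives $\nu^\pm P\ge\nu^\pm$. By (a), both parts are invariant. By (b), one of them is zero.

If $\nu\ne0$, then (b) and (5) give $\nu(v_0)\ne0$. So the annihilator of $\mathcal C$ has dimension at most one. By (c) and Hahn–Banach it has dimension exactly one. Let $\Pi$ be a positive generator. Then $\mathcal C=\ker\Pi$, again by Hahn–Banach.

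Finally, let $\nu$ be any $\sigma$-finite invariant measure. By (a), $\nu\wedge n\Pi$ is invariant, so it is a multiple of $\Pi$. By (b), these measures increase to $\nu$ as $n\to\infty$. ∎

So (1) defines a real number $\gamma^2$, whose sign we determine in Section 6, and
$$\zeta-\tfrac12\gamma^2v_0\in\mathcal C.\tag{8}$$

## 3. One step of two walkers

Put $w_i=e^{\beta\xi_i-\Lambda(\beta)}$ and $X_i=\varepsilon(\xi_i-\Lambda'(\beta))$. Then
$$\mathbf Ew_i=1,\qquad\mathbf E[w_iX_i]=0,\qquad\mathbf E[w_iX_i^2]=\varepsilon^2(1+O(\beta)).\tag{9}$$
The measure $Z_n^{\otimes2}$ is carried by the pairs $(x,y)$ for which
$$z:=(x-y)/\varepsilon\in I.$$
We consider only such pairs, and regard functions of $z$ as functions of $(x,y)$. Define
$$Q_1\phi(x)=\mathbf E[w_1\phi(x+X_1)],\qquad Q_2V(x,y)=\mathbf E_z[w_1w_2V(x+X_1,y+X_2)].$$
Let $\mathcal F_n=\sigma(K_1,\dots,K_n)$. Independence and translation invariance give
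$$\mathbb E[Z_{n+1}(\phi)\mid\mathcal F_n]=Z_n(Q_1\phi),\qquad\mathbb E[Z_{n+1}^{\otimes2}(V)\mid\mathcal F_n]=Z_n^{\otimes2}(Q_2V).\tag{10}$$

We measure errors by
$$\|V\|_*=\inf\big\{\|f\|+b:\ b\ge0,\ |V(x,y)|\le\varepsilon|f(z)|+\varepsilon^2b\ \text{ for all }(x,y)\big\}.$$
For example, $\Theta:=\varepsilon F(|z|)+\varepsilon^2$ satisfies $\|\Theta\|_*\le C$.

Fix $\phi\in C_b^3(\mathbb R)$. Put $\Phi(x,y)=\phi(x)\phi(y)$ and $\Gamma=Q_2\Phi-Q_1\phi\otimes Q_1\phi$.

**Lemma 2.**

(i) *$Q_1\phi=\phi+\frac12\varepsilon^2\phi''+O(\beta\varepsilon^2)$ and $\Gamma=\varepsilon\zeta\Phi+O(\beta\Theta)$.*

(ii) *If $g$ is bounded and Lipschitz and $g''$ is a finite measure, then*
$$\big\|(Q_2-1)(\varepsilon g\Phi)-\varepsilon(Lg)\Phi\big\|_*\le C\big(\varepsilon\|g\|_\infty+\varepsilon\|g'\|+\beta\|g''\|_{\rm TV}\big).$$

(iii) *Let $\lambda\ge1$, $a\in\mathbb R$ and $G=-\lambda^{-1}e^{-\lambda|x-y-\varepsilon a|}\Phi$. For $N\ge N_0(\lambda)$, uniformly in $a$,*
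$$\big\|(Q_2-1)G-\big(\varepsilon v_a-2\varepsilon^2J_\lambda(x-y-\varepsilon a)\big)\Phi\big\|_*\le C/\lambda.$$

*Proof.* (i) The first claim follows from Taylor's formula and (9).

For $j+k\le2$, expand in $\beta$. The uniform exponential moments give
$$\mathbf{Cov}_z(\xi_1^je^{\beta\xi_1},\xi_2^ke^{\beta\xi_2})=\sum_{l+m\le4p-j-k}\frac{\beta^{l+m}}{l!\,m!}\,c_{j+l,k+m}(z)+O(\beta^{4p+1-j-k}).$$
By (H2) and (H3), the right side is

- $\varepsilon\zeta+O(\beta\Theta)$ if $j+k=0$,
- $O(\beta F(|z|)+\varepsilon^2)$ if $j+k=1$,
- $O(F(|z|)+\beta)$ if $j+k=2$.

Each $X_i$ carries a factor $\varepsilon\le\beta$. Hence
$$\mathbf{Cov}_z(w_1X_1^j,w_2X_2^k)=\varepsilon\zeta(z)\mathbf 1_{\{j=k=0\}}+O(\beta\Theta),\qquad j+k\le2.\tag{11}$$
Now $\Gamma=\mathbf{Cov}_z\big(w_1\phi(x+X_1),\,w_2\phi(y+X_2)\big)$. Expand it to total degree two in $(X_1,X_2)$ and apply (11). The remainder is $O(\varepsilon^3)=O(\beta\Theta)$.

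(ii) Put $Y=w_1w_2\Phi(x+X_1,y+X_2)$. Since $\varepsilon D=X_1-X_2$, the function to be estimated equals
$$\varepsilon g(z)\,(Q_2\Phi-\Phi)+g'(z)\,\mathbf E_z[Y(X_1-X_2)]+\varepsilon\,\mathbf E_z[(Y-\Phi)\Delta_g].$$
By (i), $Q_2\Phi-\Phi=O(\Theta)$. So the first term contributes at most $C\varepsilon\|g\|_\infty$.

By (9) and (11),
$$\mathbf E_z[YX_i]=\Phi\,\mathbf E_z[w_1w_2X_i]+O(\varepsilon^2)=O(\beta\Theta+\varepsilon^2).$$
Also $\|g'\|_\infty\le\|g''\|_{\rm TV}$, because $g$ is bounded. So the second term contributes at most $C(\beta\|g''\|_{\rm TV}+\varepsilon\|g'\|)$.

Finally, $|Y-\Phi|\le C\beta e^{\kappa S}$. By (7), the third term contributes at most $C\beta\|g''\|_{\rm TV}$.

(iii) We have $G=\varepsilon g\Phi$ with $g(z)=-(\lambda\varepsilon)^{-1}e^{-\lambda\varepsilon|z-a|}$. For this $g$,
$$\varepsilon\|g\|_\infty=1/\lambda,\qquad\varepsilon\|g'\|\le C(\varepsilon+1/\lambda),\qquad\|g''\|_{\rm TV}=4.$$
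Write $\bar z=\varepsilon(z-a)$ and $\varepsilon g(z)=|\bar z|+q(\bar z)$. The function $q$ is $C^2$, and $q''=-2J_\lambda$ is $\lambda^2$-Lipschitz. By Taylor's formula and (4),
$$\varepsilon Lg=\varepsilon v_a-\varepsilon^2J_\lambda(\bar z)\,\mathbf E_zD^2+O(\lambda^2\varepsilon^3)=\varepsilon v_a-2\varepsilon^2J_\lambda(\bar z)+O(\lambda^2\varepsilon\Theta).$$
Together with (ii), this bounds the total error by $C(1/\lambda+\beta+\lambda^2\varepsilon)$. ∎

## 4. The quadratic variation

We may assume that $T$ is an integer. Fix $R>1$ and let
$$\tau=\min\{n:Z_n(1)\ge R\}\wedge NT.$$
The total mass $Z_n(1)$ is a nonnegative martingale with mean $1$, so $\mathbb P(\tau<NT)\le1/R$.

The increment $Z_{n+1}(\phi)-Z_n(\phi)$ is the integral of $w_1\phi(x+X_1)-\phi(x)$ against a random measure in $(x,\xi_1)$ of total mass $Z_n(1)$. Jensen's inequality gives
$$\mathbb E\big[|Z_{n+1}(\phi)-Z_n(\phi)|^{8p}\mid\mathcal F_n\big]\le Z_n(1)^{8p}\sup_x\mathbf E|w_1\phi(x+X_1)-\phi(x)|^{8p}\le C\beta^{8p}Z_n(1)^{8p}.$$
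Since $\beta^{8p}=N^{-2}$, summing over $n<\tau$ gives
$$\mathbb E\max_{n<\tau}|Z_{n+1}(\phi)-Z_n(\phi)|^{8p}\le C/N,\qquad\text{and hence}\qquad\mathbb E\max_{n\le\tau}Z_n(1)^{4}\le C.\tag{12}$$

For bounded measurable $V$, define the seminorm
$$[V]=\sup_{\rho\le\tau}\Big|\mathbb E\sum_{n<\rho}Z_n^{\otimes2}(V)\Big|,$$
where the supremum is over stopping times. Clearly $[\varepsilon^2]\le TR^2$, and $[V]\le\sum_j[V_j]$ whenever $|V|\le\sum_jV_j$ with $V_j\ge0$.

By (10) and optional stopping, we have Dynkin's formula
$$\mathbb E\sum_{n<\rho}Z_n^{\otimes2}\big((Q_2-1)G\big)=\mathbb EZ_\rho^{\otimes2}(G)-G(0,0).$$
Combined with (12), it gives
$$[(Q_2-1)G]\le C\|G\|_\infty.\tag{13}$$

**Lemma 3.** *For all large $N$ and all $V$, $[V]\le C\|V\|_*$.*

*Proof.* Let $m=\sup_a[\varepsilon v_a]$. It is finite for each $N$, because the $v_a$ are uniformly bounded. By (6),
$$[V]\le(TR^2+m/\delta)\,\|V\|_*.$$
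Apply this to the error term in Lemma 2(iii), with $\phi=1$. Using (13) and $2J_\lambda\le\lambda$, we obtain
$$m\le\lambda TR^2+C(1+m)/\lambda\qquad\text{for }N\ge N_0(\lambda).$$
Fix $\lambda\ge\max(1,2C)$. Then $m\le2\lambda TR^2+1$. ∎

**Proposition 4.** *For every $\lambda\ge1$ and all sufficiently large $N$,*
$$\big[\Gamma-\gamma^2\varepsilon^2J_\lambda(x-y)\Phi\big]\le C/\lambda.$$

*Proof.* By (8), choose $g\in C_c^\infty$, independent of $N$, with $\|\zeta-\frac12\gamma^2v_0-Lg\|\le1/\lambda$. The function in the statement is the sum
$$(\Gamma-\varepsilon\zeta\Phi)+\varepsilon\big(\zeta-\tfrac12\gamma^2v_0-Lg\big)\Phi+\varepsilon(Lg)\Phi+\tfrac12\gamma^2\big(\varepsilon v_0-2\varepsilon^2J_\lambda(x-y)\big)\Phi.$$
We bound the seminorm of each term, using Lemma 3.

- The first is $O(\beta)$, by Lemma 2(i).
- The second is $O(1/\lambda)$, by the choice of $g$.
- The third tends to $0$ as $N\to\infty$, by Lemma 2(ii) and (13).
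- The fourth is $O(1/\lambda)$, by Lemma 2(iii) and (13). ∎

Consider the martingale $M^N_n=\sum_{r<n}\big(Z_{r+1}(\phi)-Z_r(Q_1\phi)\big)$. By Lemma 2(i),
$$M^N_n=Z_n(\phi)-\phi(0)-\frac1{2N}\sum_{r<n}Z_r(\phi'')+O(\beta)\qquad(n\le\tau).\tag{14}$$
By (10), its predictable quadratic variation is $\sum_{r<n}Z_r^{\otimes2}(\Gamma)$.

For a finite signed measure $\nu$, with $\hat\nu(\theta)=\int e^{i\theta x}\nu(dx)$, put
$$\mathcal E_\lambda(\nu)=\iint J_\lambda(x-y)\,\nu(dx)\nu(dy)=\frac1{2\pi}\int\frac{\lambda^2}{\lambda^2+\theta^2}\,|\hat\nu(\theta)|^2\,d\theta.\tag{15}$$
Proposition 4 says that for each $\lambda\ge1$, all large $N$, and all stopping times $\rho\le\rho'\le\tau$,
$$\Big|\mathbb E\Big[(M^N_{\rho'})^2-(M^N_\rho)^2-\frac{\gamma^2}N\sum_{\rho\le n<\rho'}\mathcal E_\lambda(\phi Z_n)\Big]\Big|\le\frac C\lambda.\tag{16}$$
This estimate gives both tightness and the identification of the limit.

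## 5. Tightness

Suppose $\rho'-\rho\le Nh+1$ in (16). Since $\mathcal E_\lambda(\phi Z_n)\le C\lambda$ for $n<\tau$, we get
$$\mathbb E(M^N_{\rho'}-M^N_\rho)^2\le C/\lambda+C\lambda(h+1/N).$$
Take $h=h_N\to0$ as $N\to\infty$, and then let $\lambda\to\infty$. This verifies Aldous's condition for $t\mapsto M^N_{\lfloor Nt\rfloor\wedge\tau}$. By (12) and (14), the suprema of these processes are tight and their largest jumps tend to zero in probability. So their linear interpolations are tight in $C[0,T]$.

The sum in (14), interpolated linearly and stopped at $\tau$, is uniformly Lipschitz in $t$. Also $\mathbb P(\tau<NT)\le1/R$, and $R$ is arbitrary. Hence $\mathfrak H^N(\cdot)(\phi)$ is tight in $C[0,T]$ for every $\phi\in C_b^3$.

By (9) and (10), $Z_n(1+x^2)$ is a nonnegative submartingale whose mean is at most $C$ for $n\le NT$. By Doob's inequality, with probability at least $1-C/b$ the whole path $\mathfrak H^N$ stays in the compact convex set
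$$\{\nu\in\mathcal M_+:\nu(1+x^2)\le b\}.$$
Countably many $\phi\in C_c^\infty$ generate the topology of this set. The Arzelà–Ascoli theorem now gives tightness of $\mathfrak H^N$ in $C([0,T],\mathcal M_+)$.

## 6. The limit

Let $U$ be a subsequential limit. For $\phi\in C_b^3$, set
$$M_t(\phi)=U_t(\phi)-\phi(0)-\tfrac12\int_0^tU_s(\phi'')\,ds,\qquad\sigma_R=\inf\{t:U_t(1)\ge R\}\wedge T.$$

### The martingale problem

The quantities $M^N$ and $\tau$ are functions of the path $\mathfrak H^N$. When taking limits of expectations we may therefore assume, by Skorokhod's representation, that $\mathfrak H^N\to U$ uniformly almost surely. The map $R\mapsto\sigma_R$ is monotone, so for all but countably many $R$ it is almost surely continuous at $R$. Fix such an $R$ and write $\sigma=\sigma_R$. Then $\tau/N\to\sigma$ almost surely.

Let $s<t$. Let $H$ be a continuous $[0,1]$-valued function of $U_{s_1},\dots,U_{s_k}$, where $s_i\le s$. Let $H_N$ be the same function of the $Z_{\lfloor Ns_i\rfloor}$. For $b\in[0,1]$, take $\rho=\lfloor Ns\rfloor\wedge\tau$ in (16). Take $\rho'=\lfloor Nt\rfloor\wedge\tau$ on $\{H_N>b\}$ and $\rho'=\rho$ elsewhere. Integrating over $b$ inserts the factor $H_N$ in the expectation.

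By (12) and (14), $\max_{n\le\tau}|M_n^N|$ is bounded in $L^4$, so we may pass to the limit. We find that $M_{t\wedge\sigma}(\phi)$ is a continuous square-integrable martingale in the filtration of $U$, and that
$$\Big|\mathbb E\Big[H\Big(M_{t\wedge\sigma}(\phi)^2-M_{s\wedge\sigma}(\phi)^2-\gamma^2\int_{s\wedge\sigma}^{t\wedge\sigma}\mathcal E_\lambda(\phi U_r)\,dr\Big)\Big]\Big|\le\frac C\lambda.\tag{17}$$

By (15) and Plancherel's theorem, $\mathcal E_\lambda(\nu)$ increases to $\|\nu\|_2^2$ as $\lambda\to\infty$. Here $\|\nu\|_2=\infty$ unless $\nu$ has an $L^2$ density.

Take $\phi=H=1$, $s=0$ and $t=T$ in (17). The quantity $\mathbb E\int_0^\sigma\mathcal E_\lambda(U_r)\,dr$ is positive and increasing in $\lambda$. Letting $\lambda\to\infty$ shows that $\gamma^2\ge0$.

If $\gamma=0$, then (17) gives $M(\phi)\equiv0$ for all $\phi$. Using the real and imaginary parts of $e^{i\theta x}$, we get $\hat U_t(\theta)=e^{-\theta^2t/2}$. This proves the theorem in that case.

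Assume now that $\gamma>0$. Monotone convergence in (17) gives $\mathbb E\int_0^\sigma\|U_r\|_2^2\,dr<\infty$. Almost surely $\sigma_R=T$ for large $R$. So, almost surely, $U_t(dx)=u(t,x)\,dx$ for almost every $t$, with $u\in L^2([0,T]\times\mathbb R)$. We use the predictable version $u(t,x)=\liminf_{n}(J_n*U_t)(x)$, set to zero where it is infinite.

A second application of monotone convergence in (17) shows that $M(\phi)$ is a continuous local martingale with
$$\langle M(\phi)\rangle_t=\gamma^2\int_0^t\!\!\int\phi(x)^2u(s,x)^2\,dx\,ds,\qquad\phi\in C_b^3.\tag{18}$$

### Uniqueness

We first construct the noise in the usual way [KS, EM]. By the isometry (18), $M$ extends, up to each $\sigma_R$, to a continuous orthogonal martingale measure with intensity $\gamma^2u^2\,dx\,ds$. On an extension of the probability space, take an independent white noise $W'$ and set
$$dW=(\gamma u)^{-1}\mathbf 1_{\{u>0\}}\,dM+\mathbf 1_{\{u=0\}}\,dW'.$$
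By Lévy's theorem $W$ is a white noise, and $M_t(\phi)=\gamma\int_0^t\!\int\phi\,u\,dW$. Taking $\phi=e^{i\theta x}$ and applying variation of constants gives
$$\hat U_t(\theta)=e^{-\theta^2t/2}+\gamma\int_0^t\!\!\int e^{-\theta^2(t-s)/2+i\theta x}\,u(s,x)\,W(ds\,dx).$$

Let $\mathcal U$ be the Itô solution of (2) driven by $W$. By the stochastic Fubini theorem, which applies because $\mathbb E\,\mathcal U^2\le C\mathsf g^2$, the same identity holds with $\mathcal U$ in place of $U$ and $u$.

The difference $h=u-\mathcal U$ lies in $L^2([0,T]\times\mathbb R)$ almost surely. For $n\ge1$, put
$$\rho_n=\inf\Big\{t:\int_0^t\|h_s\|_2^2\,ds\ge n\Big\}\wedge T,\qquad f(t)=\mathbb E\big[\mathbf 1_{\{t<\rho_n\}}\|h_t\|_2^2\big].$$
Then $\int_0^Tf\le n$. Subtract the two Fourier identities. Plancherel's theorem and Itô's isometry give, for almost every $t$,
$$f(t)\le\frac{\gamma^2}{2\pi}\int_0^t\!\!\int e^{-\theta^2(t-s)}f(s)\,d\theta\,ds=\gamma^2\int_0^t\frac{f(s)\,ds}{\sqrt{4\pi(t-s)}}.$$
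Multiplying by $e^{-\gamma^4t}$ and integrating yields
$$\int_0^Te^{-\gamma^4t}f(t)\,dt\le\frac12\int_0^Te^{-\gamma^4t}f(t)\,dt.$$
So $f=0$ almost everywhere. Letting $n\to\infty$ gives $h=0$ almost everywhere.

By continuity in $t$, almost surely $U_t(dx)=\mathcal U(t,x)\,dx$ for every $t\in(0,T]$. Thus every subsequential limit of $\mathfrak H^N$ has the law of $\mathcal U$. Together with Lemma 1 and Section 5, this proves the theorem. ∎

## References

- [A] D. Aldous, Stopping times and tightness, *Ann. Probab.* 6 (1978), 335–340.
- [BC] L. Bertini and N. Cancrini, The stochastic heat equation: Feynman–Kac formula and intermittence, *J. Stat. Phys.* 78 (1995), 1377–1401.
- [BEP] M. Barlow, S. Evans and E. Perkins, Collision local times and measure-valued processes, *Canad. J. Math.* 43 (1991), 897–938.
- [BG] L. Bertini and G. Giacomin, Stochastic Burgers and KPZ equations from particle systems, *Comm. Math. Phys.* 183 (1997), 571–607.
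- [BL] G. Barraquand and P. Le Doussal, Moderate deviations for diffusion in time dependent random media, *J. Phys. A* 53 (2020), 215002.
- [BW] D. Brockington and J. Warren, At the edge of a cloud of Brownian particles, arXiv:2208.11952.
- [DDP1] S. Das, H. Drillick and S. Parekh, KPZ equation limit of sticky Brownian motion, *J. Funct. Anal.* 287 (2024), 110609.
- [DDP2] S. Das, H. Drillick and S. Parekh, Multiplicative SHE limit of random walks in space-time random environments, *Probab. Theory Related Fields*; arXiv:2311.09151.
- [DPS] H. Drillick, S. Parekh and F. Sau, The critical KPZ scale for the averaging process, arXiv:2607.21443.
- [EM] N. El Karoui and S. Méléard, Martingale measures and stochastic calculus, *Probab. Theory Related Fields* 84 (1990), 83–101.
- [H] J. Hass, Super-universal behavior of outliers diffusing in a space-time random environment, arXiv:2505.01533.
- [KS] N. Konno and T. Shiga, Stochastic partial differential equations for some measure-valued diffusions, *Probab. Theory Related Fields* 79 (1988), 201–225.
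- [LT] P. Le Doussal and T. Thiery, Diffusion in time-dependent random media and the Kardar–Parisi–Zhang equation, *Phys. Rev. E* 96 (2017), 010102.
- [P] S. Parekh, Hierarchy of KPZ limits arising from directed random walk models in random media, arXiv:2401.06073.
- [P2] S. Parekh, Moment-based approach for two erratic KPZ scaling limits, *Electron. J. Probab.* 30 (2025), paper 59; arXiv:2411.06571.
- [PSV] G. Papanicolaou, D. Stroock and S. R. S. Varadhan, Martingale approach to some limit theorems, *Papers from the Duke Turbulence Conference*, 1977.
- [Q] J. Quastel, Introduction to KPZ, *Current Developments in Mathematics*, 2011.
- [T] L.-C. Tsai, Stochastic heat flow by moments, arXiv:2410.14657.
- [W] J. Walsh, An introduction to stochastic partial differential equations, *Lecture Notes in Math.* 1180, Springer, 1986, 265–439.
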